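\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\M}{\mathfrak M}
\newcommand{\Mbar}{\overline{\mathfrak M}}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\be}{\boldsymbol e}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\GL}{GL}
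\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\quo}{quo}
\DeclareMathOperator{\rmd}{rem}

\title[Reductions of crystalline Kisin modules]{Adapted bases and the reductions of crystalline Kisin modules over ramified fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F80, 11F33}
\keywords{Kisin modules, crystalline lifts, Serre weights}

\begin{document}

\begin{abstract}
Let $p>2$ and let $K/\Qp$ be a finite extension with ramification index $e$. We consider regular Hodge types which are small and whose principal weights are separated. For any $e$ and in any dimension, we give explicit necessary and sufficient conditions for a mod $p$ Kisin module to be the reduction of a crystalline one of the given type. When $e=2$, we then determine exactly which upper triangular reductions have upper triangular crystalline lifts. In particular, we show that the adapted basis theorem and the lifting theorem stated by H.~Gao in this setting are false, and we give the statements that replace them.
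\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and results}

\subsubsection{Crystalline lifts and Serre weights}
The local side of the weight part of Serre's conjecture asks whether a given $\rhobar:G_K\to\GL_d(\overline\F_p)$ has a crystalline lift of a given Hodge type. For $d=2$ and the types attached to Serre weights, this was answered by Gee, Liu and Savitt \cite{GLS14,GLS15}. They factor the Frobenius of a crystalline Kisin module in an adapted basis, and they deduce that a reducible $\rhobar$ which has a lift has a reducible lift. Gao \cite{Gao} proposed an extension of both steps to higher dimension over ramified fields. We show that both extensions fail. We then solve the lifting problem itself, in a larger range and without assuming that $\rhobar$ is reducible.

Let $p>2$, and let $K/\Qp$ be finite, with uniformizer $\pi$, ramification index $e$ and residue degree $f$. Let $E$ be a large coefficient field, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $k_E$. \emph{In all statements $E$ may be replaced by a finite extension.} Number the embeddings of the residue field of $K$ as $\kappa_i$ ($i\in\Z/f$), with $\kappa_{i+1}^p=\kappa_i$. Let $\kappa_{ij}:K\to E$ ($0\le j<e$) be the embeddings above $\kappa_i$, and put $\pi_{ij}=\kappa_{ij}(\pi)$.

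Fix $d\ge2$ and a regular Hodge type $\mu$, with weights
\[
\mu_{ij}=(0=\mu_{ij,1}<\dots<\mu_{ij,d}=h_{ij})
\]
at $\kappa_{ij}$. As in \cite{Gao}, the weights $\mu_{i0}$ are called \emph{principal}. We say that $\mu$ is of \emph{Serre type} if $\mu_{ij}=\eta:=(0,1,\dots,d-1)$ for all $j\ge1$. Put
\[
\zeta_i=\sum_{j\ge1}\mu_{ij}\in\Z^d,\qquad m_i=\sum_{j\ge1}(h_{ij}-1).
\]
We use two hypotheses.
\begin{itemize}
\item[(H1)] $h_{i0}+m_i\le p$ for all $i$, with strict inequality for some $i$.
\item[(H2)] $\mu_{i0,x+1}-\mu_{i0,x}\ge m_i$ for all $i$ and $x$.
\end{itemize}
The inequality in (H1) says that $\sum_jh_{ij}\le p+e-1$.

A vector $\xi\in\Z^d$ is also regarded as a diagonal matrix, and $u^\xi$ is the diagonal matrix with entries $u^{\xi_x}$. For $\zeta$ weakly increasing, we write $\xi\preceq\zeta$ if $\xi$ and $\zeta$ have the same sum and any $t$ entries of $\xi$ sum to at least $\zeta_1+\dots+\zeta_t$. The increasing vector of exponents of the elementary divisors of a matrix $X$ over $k_E\ps u$ is denoted by $\el(X)$.

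\subsubsection{The reductions of crystalline Kisin modules}
Our main result is the following. A prime denotes $d/du$.

\begin{thm}\label{main}
Assume \textup{(H1)} and \textup{(H2)}. For a Kisin module $\Mbar=\prod_i\Mbar_i$ of rank $d$ with $k_E$-coefficients, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Mbar$ is the reduction of the Kisin module of a $G_K$-stable lattice in a crystalline representation of Hodge type $\mu$.
\item[(b)] There are bases $\be_i$ of the $\Mbar_i$ with $\varphi(\be_{i-1})=\be_iX_iu^{\mu_{i0}}$, where
\[
\el(X_i)\preceq\zeta_i\quad\text{and}\quad u^{e-1}(uX_i'+X_i\mu_{i0})X_i^{-1}\in\Mat_d(k_E\ps u).
\]
\end{enumerate}
The implication \textup{(a)}$\Rightarrow$\textup{(b)} does not need \textup{(H2)}.
\end{thm}

Corollary \ref{galois} turns this into a criterion for an arbitrary $\rhobar$. The theorem becomes false if either bound is relaxed by one, or if the strictness in (H1) is dropped (Remark \ref{sharp}). For Serre type we have $m_i=(e-1)(d-2)$, so (H2) is automatic when $d=2$ or $(d,e)=(3,2)$. We have not been able to decide whether (H2) can be removed for all $\mu$ of Serre type.

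The closest earlier work is as follows. Bartlett \cite{Bar21,Bar23} introduced a degeneration $M_\mu$ of a product of flag varieties. He showed that the relative position of Frobenius on a reduction lies in $M_\mu$ when $\sum_jh_{ij}\le p$. Pham and Yin \cite{PY} proved that $M_\mu$ is an exact mod $p$ local model under (H1). In these papers $M_\mu$ is defined as a flat closure. Its generic points and multiplicities are determined, but this does not tell whether a given point lies on it. Bartlett, Le Hung and Levin \cite{BLL} obtain a moduli description of a resolution of the crystalline locus when $d=3$, all $\mu_{ij}=\eta$ and $3\mid e$, with no upper bound on $e$. The new content of Theorem \ref{main} is an explicit description of \emph{all} points of $M_\mu$, in every dimension, under (H1) and (H2).

\subsubsection{Upper triangular lifts}
Consider the stronger hypotheses
\begin{itemize}
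\item[(A1)] $\mu_{i0,x+1}-\mu_{i0,x}>\zeta_{i,d}$ for all $i$ and $x$,
\item[(A2)] $h_{i0}+\zeta_{i,d}\le p-2$ for all $i$.
\end{itemize}
For $e=2$ these are the hypotheses of \cite[Thm.~4.1.3]{Gao}, whose Serre type case is \cite[Thm.~1.1.5]{Gao}. Those theorems assert that an upper triangular $\rhobar$ with a crystalline lift of type $\mu$ always has an upper triangular one.

Let $\omega_i$ be the fundamental character attached to $\kappa_i$. Suppose that $\rhobar$ is upper triangular with diagonal characters $\chi_x$. Write $\chi_x|_{I_K}=\prod_i\omega_i^{\nu_{i,x}}$, with digits in $[0,p-1]$ not all equal to $p-1$. We call the vectors $\nu_i\in\Z^d$ the \emph{exponents} of $\rhobar$. They are well defined up to a simultaneous permutation.

\begin{thm}\label{triangular}
Assume \textup{(A1)} and \textup{(A2)}. Let $\rhobar$ be upper triangular, and suppose that it has a crystalline lift of type $\mu$.
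\begin{enumerate}
\item Each $\nu_i$ is uniquely of the form $\lambda_i+\xi_i$, with $\lambda_i$ a permutation of $\mu_{i0}$ and $\xi_i\preceq\zeta_i$. Every such family $(\lambda_i,\xi_i)_i$ occurs for some $\rhobar$.
\item If every $\xi_i$ is a permutation of $\zeta_i$, then $\rhobar$ has an upper triangular crystalline lift of type $\mu$.
\item If $e=2$, the condition in \textup{(2)} is also necessary.
\end{enumerate}
\end{thm}

Thus \cite[Thm.~1.1.5]{Gao} fails for every Hodge type to which it applies, as soon as $d\ge3$. For example, take $p\ge11$, $\mu_{i0}=(0,3,6)$, $\mu_{i1}=(0,1,2)$ and $\nu_i=(1,4,7)$. Example \ref{ex} gives explicit matrices.

\subsubsection{Adapted bases}
Put $\Lambda_{ij}=(u-\pi_{ij})^{\mu_{ij}}$. For $p\nmid e$ and $\sum_jh_{ij}\le p$, \cite[Thm.~1.1.3]{Gao} asserts that the Frobenius matrices of a crystalline Kisin module can be written as
\begin{equation}\label{serial}
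F_i=X_i\Lambda_{i,e-1}Z_{i,e-1}\cdots\Lambda_{i1}Z_{i1}\Lambda_{i0}Y_i,\qquad X_i,Z_{ij},Y_i\in\GL_d(\cO\ps u).
\end{equation}

\begin{thm}\label{noserial}
Assume \textup{(H1)}, and suppose that $h_{ij}\ge2$ for some $i$ and some $j\ge1$. Then there is a $G_K$-stable lattice in a crystalline representation of type $\mu$ whose Kisin module has no factorization \eqref{serial}, in any bases.
\end{thm}

The remaining cases are $e=1$, and $d=2$ with $\mu$ of Serre type. These are the cases treated in \cite{GLS14,GLS15}. The error in \cite{Gao} is in Step 2 of the proof of Proposition 2.1.8. There the estimate \cite[Cor.~4.11]{GLS14}, which concerns elements of $1\otimes\M$, is applied to arbitrary elements of $\varphi^*\M$. What remains true is that each $\Lambda_{ij}$ can be isolated separately, with one and the same $Y_i$ (Proposition \ref{adapted}).

\subsection{Plan of the paper}
Section \ref{s2} reduces our questions to the study of adapted matrices. Section \ref{s3} contains the main argument. We cover the variety defined by condition (b) by cells, and show that each cell of less than maximal dimension lies in a larger irreducible subset. It is then enough to lift the cells of maximal dimension. Section \ref{s4} deduces the theorems.

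\subsection{Notation}
Let $\F=\overline\F_p$. A bar denotes reduction modulo $\varpi$, and $|\xi|$ is the sum of the entries of $\xi$. Put
\[
\cE_i=\prod_j(u-\pi_{ij}),\qquad P_i=\prod_j(u-\pi_{ij})^{h_{ij}-1},\qquad n_i=\deg P_i .
\]
Then (H1) says that $n_i\le p-1$, with strict inequality for some $i$.

On power series, $\varphi$ is the substitution $u\mapsto u^p$. A Kisin module $\M=\prod_i\M_i$ consists of free $\cO\ps u$-modules of rank $d$ with semilinear maps $\varphi:\M_{i-1}\to\M_i$. We write $\varphi(\be_{i-1})=\be_iF_i$, and we require $\det F_i$ to divide a power of $\cE_i$. Kisin modules with $k_E$-coefficients are defined in the same way.

Let $G_\infty$ be the absolute Galois group of $K(\pi^{1/p^\infty})$. Let $T(\M)$ be the $G_\infty$-representation attached contravariantly to $\M$. The cyclotomic character has weight $1$. A rank one module over $k_E$ with $F_i\in u^{t_i}k_E\ps u^\times$ gives the character $\prod\omega_i^{t_i}$ on inertia. So does the reduction of a crystalline character whose weights above $\kappa_i$ sum to $t_i$; see \cite{GLS15}.

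\section{Kisin modules of crystalline representations}\label{s2}

In this section we assume (H1).

\subsection{Results from integral $p$-adic Hodge theory}
Let $\varrho=|\pi_{ij}|$, so that $\varrho^e=|p|$. Let $\cT$ be the Tate algebra over $E$ of the disc $|u|\le\varrho$, with norm $\|\sum a_tu^t\|=\max|a_t|\varrho^t$. The norm of a matrix is the largest norm of an entry. Define series $\ell_i$ by $\ell_i(0)=1$ and $\ell_i=\varphi(\ell_{i-1})\cE_i/\cE_i(0)$. We use three known facts.

\smallskip
\noindent\textbf{(F1)} \cite[\S\S1.2, 1.3, 2.1]{Kis}. The representation $T(\M)[1/p]$ extends to a crystalline representation $V$ of $G_K$ if and only if there are matrices $\Omega_i$, with $\ell_i\Omega_i$ convergent on the open unit disc, such that
\begin{equation}\label{conn}
\Omega_i=F_iN_iF_i^{-1}-F_i'F_i^{-1},\qquad N_i=pu^{p-1}\varphi(\Omega_{i-1}).
\end{equation}
Here $-u\ell_i\Omega_i$ is the matrix of Kisin's operator $N_\nabla$. The weights of $V$ at $\kappa_{ij}$ are the exponents of the elementary divisors of $F_i$ at $u=\pi_{ij}$. By functoriality, $V$ is upper triangular if all $F_i$ and $\Omega_i$ are. The Kisin modules of the $G_\infty$-stable lattices in $V$ all have the same $\M[1/p]$.

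\smallskip
\noindent\textbf{(F2)} If $T(\M)$ is a $G_K$-stable lattice in $V$, then $\|N_i\|\le\varrho^{p-1}$. Indeed, $-uN_i$ is the matrix of the monodromy operator of the Breuil module in the basis $1\otimes\be_{i-1}$. By \cite[Cor.~4.11]{GLS14}, its entries are divisible by $u^p$ in Breuil's divided power ring. That ring lies in the unit ball of $\cT$, since $\|\cE_i^t/t!\|\le1$.

\smallskip
\noindent\textbf{(F3)} Let $R$ be the tilt of the ring of integers of the completion of $\overline K$. Normalize its valuation by $v(u)=1$. If $T(\M)$ is a $G_K$-stable lattice in $V$, then $G_K$ acts semilinearly on $W(R)\otimes\M$, commuting with $\varphi$. This action induces the action on $T(\M)=\Hom_\varphi(W(R)\otimes\M,W(R))$, and its reduction determines $T(\M)/\varpi$. Moreover,
\begin{equation}\label{crys}
(g-1)\M\subset\mathfrak a\,W(R)\otimes\M\qquad(g\in G_K),
\end{equation}
where $\mathfrak a=u\varphi^{-1}([\varepsilon]-1)$ and $v(\overline{\mathfrak a})=v_0:=1+e/(p-1)$. This is \cite[Prop.~5.9]{GLS14} with the Frobenius twist removed. It is stated there for an element $\tau$ which, together with $G_\infty$, topologically generates $G_K$.

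\subsection{Adapted matrices}

\begin{defn}
A matrix $A\in\Mat_d(\cO\ps u)$ is \emph{$\mu_i$-adapted} if the following two conditions hold.
\begin{enumerate}
\item $\det A$ is a unit times $\prod_j(u-\pi_{ij})^{|\mu_{ij}|}$.
\item For each $j$ we have $A=X_j\Lambda_{ij}Z_j$, with $X_j\in\Mat_d(\cO\ps u)$ and $Z_j\in\GL_d(\cO)$.
\end{enumerate}
\end{defn}

The matrix $X_j$ need not be invertible over $\cO\ps u$, but $X_j(\pi_{ij})$ is invertible over $E$. Adaptedness is preserved by $\GL_d(\cO\ps u)$ acting on the left and by $\GL_d(\cO)$ acting on the right.

\begin{lemma}\label{pole}
Suppose that $A\in\Mat_d(\cO\ps u)$ satisfies \textup{(1)} and has elementary divisors $\Lambda_{ij}$ at each $\pi_{ij}$. Then $A$ is $\mu_i$-adapted if and only if $A'A^{-1}$ has at most a simple pole at each $\pi_{ij}$. In that case $\cE_iA'A^{-1}$ and $\cE_iP_iA^{-1}$ lie in $\Mat_d(\cO\ps u)$.
\end{lemma}

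\begin{proof}
By Weierstrass division, an element of $\cO\ps u[1/\cE_i]$ with no pole at the $\pi_{ij}$ lies in $\cO\ps u$. This gives the last assertion. Differentiating $A=X_j\Lambda_{ij}Z_j$ gives the ``only if'' part.

Conversely, put $y=u-\pi_{ij}$. The $E\ps y$-span of the rows of $A$ is stable under $y\,d/dy$. Hence it equals $\prod_ty^tV_t$ for an increasing filtration $V_t$ of $E^d$. Choose $Z_j\in\GL_d(\cO)$ such that $V_t$ is spanned by the rows $x$ of $Z_j$ with $\mu_{ij,x}\le t$. Then $AZ_j^{-1}\Lambda_{ij}^{-1}$ has no pole.
\end{proof}

\begin{lemma}\label{frame}
Let $N\in\Mat_d(\cT)$ with $\|N\|\le\varrho^{p-1}$. There are a unique polynomial matrix $Y$ of degree at most $n_i$ with $Y(0)=1$ and a unique $Q\in\Mat_d(\cT)$ such that
\[
YN-Y'=P_iQ.
\]
They have the following properties.
\begin{enumerate}
\item $Y\in\GL_d(\cO\ps u)$ and $\overline Y=1$.
\item $\|QY^{-1}\|\le\varrho^{p-1-n_i}$, and the map $N\mapsto QY^{-1}$ is Lipschitz with constant $\varrho^{-n_i}$.
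\item If $N$ is upper triangular, so are $Y$ and $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Division by $P_i$ in $\cT$ gives $b=P_i\quo(b)+\rmd(b)$, where
\[
\deg\rmd(b)<n_i,\qquad\|\rmd(b)\|\le\|b\|,\qquad\|\quo(b)\|\le\varrho^{-n_i}\|b\|.
\]
We must solve $Y=1+\int_0^u\rmd(YN)$ and put $Q=\quo(YN)$. Since $n_i<p$, the integration has only unit denominators, so it multiplies norms by $\varrho$. Hence there is a unique solution. It is obtained by iteration, which proves (3), and it satisfies $\|Y-1\|\le\varrho^p$. For $1\le t\le n_i$, the coefficient of $u^t$ in $Y$ therefore has norm at most $\varrho^{p-t}<1$. This proves (1). For a second matrix $\tilde N$, the same equation gives $\|Y-\tilde Y\|\le\varrho\|N-\tilde N\|$, and (2) follows.
\end{proof}

The Frobenius iteration in the next lemma also appears in \cite{Bar21}.

\begin{lemma}\label{rigid}
Let $\overline F_i\in\Mat_d(k_E\ps u)$ with $u^{n_i+e}\overline F_i^{-1}$ integral, and let $g\in G_K$. Suppose that matrices $\Delta_i$ over $R\otimes_{\kappa_i}k_E$ satisfy $v(\Delta_i)\ge v_0$ and $\Delta_i\,g(\overline F_i)=\overline F_i\varphi(\Delta_{i-1})$. Then all $\Delta_i$ vanish.

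Consequently, a Kisin module with these matrices carries at most one $G_K$-action which commutes with $\varphi$ and satisfies the reduction of \eqref{crys}.
\end{lemma}

\begin{proof}
We have $v(\Delta_i)\ge p\,v(\Delta_{i-1})-n_i-e$, that is,
\[
v(\Delta_i)-v_0\ge p\,(v(\Delta_{i-1})-v_0)+(p-1-n_i).
\]
Going once around $\Z/f$ and using (H1), we see that the valuations are infinite. For the last assertion, let $\Delta_i$ be the difference of the two matrices of $g$.
\end{proof}

\subsection{Adapted bases}
The correspondence modulo $\varpi$ in the next proposition is contained in \cite[Props.~1.5 and 1.6]{PY}. The use of truncated horizontal sections goes back to \cite{GLS14,Bar23}. We give a direct proof, because we need the integral statement and the upper triangular case.

\begin{prop}\label{adapted}\hfill
\begin{enumerate}
\item Let $\M$ be the Kisin module of a $G_K$-stable lattice in a crystalline representation of type $\mu$. In any bases, $F_i=A_iY_i$, where $A_i$ is $\mu_i$-adapted, $Y_i\in\GL_d(\cO\ps u)$ and $\overline Y_i=1$.
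\item Conversely, let $\mu_i$-adapted matrices $A_i$ be given. There are $Y_i\in\GL_d(\cO\ps u)$ with $\overline Y_i=1$ such that the $F_i=A_iY_i$ define the Kisin module of such a lattice. If the $A_i$ are upper triangular, the lattice can be taken upper triangular.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N,Y,Q$ be as in Lemma \ref{frame}, and let $F=AY$. Then
\begin{equation}\label{gauge}
FNF^{-1}-F'F^{-1}=P_i\,AQY^{-1}A^{-1}-A'A^{-1}.
\end{equation}

(1) By (F2), Lemma \ref{frame} applies to $N_i$. Put $A_i=F_iY_i^{-1}$. Both $\Omega_i$ and $P_iA_i^{-1}$ have at most simple poles at the $\pi_{ij}$. By \eqref{conn} and \eqref{gauge}, so does $A_i'A_i^{-1}$. Now apply Lemma \ref{pole}.

(2) \textbf{Step 1: a connection on the small disc.} The element $c_i=p/\varphi(\cE_{i-1})$ of $\cT$ has norm $1$. For $B\in\Mat_d(\cT)$ with $\|B\|\le1$, apply Lemma \ref{frame} to $N=u^{p-1}c_i\varphi(B)$, and put
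\[
\Phi_i(B)=A_iQY^{-1}(\cE_iP_iA_i^{-1})-\cE_iA_i'A_i^{-1}.
\]
By Lemmas \ref{pole} and \ref{frame}, $\Phi_i$ preserves the unit ball and has Lipschitz constant $\varrho^{p-1-n_i}$. By (H1), the composite of the $\Phi_i$ around $\Z/f$ is a contraction. So there are $B_i$ with $B_i=\Phi_i(B_{i-1})$.

Let $Y_i$ be the corresponding matrices. Put $F_i=A_iY_i$ and $\Omega_i=B_i/\cE_i$. Then \eqref{gauge} gives \eqref{conn}. If the $A_i$ are upper triangular, then $\Phi_i$ preserves upper triangular matrices, so the $F_i$ and $\Omega_i$ are upper triangular.

\textbf{Step 2: continuation.} The matrices $\ell_i\Omega_i$ converge on $|u|\le\varrho$. By \eqref{conn},
\[
\cE_i(0)P_i\,\ell_i\Omega_i=\bigl(pu^{p-1}F_i\varphi(\ell_{i-1}\Omega_{i-1})-\varphi(\ell_{i-1})F_i'\bigr)\,\cE_iP_iF_i^{-1}.
\]
Suppose that all $\ell_i\Omega_i$ converge on $|u|\le r$, where $\varrho\le r<1$. Then the right side converges on $|u|\le r^{1/p}$. The zeros of $P_i$ lie in the smaller disc, so $\ell_i\Omega_i$ converges on $|u|\le r^{1/p}$ too. Hence it converges on the open unit disc. By (F1), the resulting module $\M$ gives a $G_\infty$-stable lattice in a crystalline representation of type $\mu$.

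\textbf{Step 3: stability under $G_K$.} Apply (F3) to any $G_K$-stable lattice in this representation. We obtain an action on $W(R)\otimes\M[1/p]$ with $g(\be_i)=\be_i(1+\Delta_i)$, where $\Delta_i/\mathfrak a$ is integral up to a power of $\varpi$. Since $g$ commutes with $\varphi$,
\[
\Delta_i\,g(F_i)-F_i\varphi(\Delta_{i-1})=F_i-g(F_i).
\]
Let $t\ge0$ be minimal such that all $\varpi^t\Delta_i/\mathfrak a$ are integral. If $t>0$, then Lemma \ref{rigid} shows that all $\varpi^t\Delta_i$ vanish modulo $\varpi$. As $\overline{\mathfrak a}$ is not a zero divisor, this contradicts minimality. So $t=0$. Thus $W(R)\otimes\M$ is $G_K$-stable, and so is $T(\M)$.
\end{proof}

\section{Shape of Kisin modules with $k_E$-coefficients}\label{s3}

We fix $i$ and drop it from the notation. We put $z_j=\pi_{ij}$ and $s=e-1$. From \S\ref{cells} on, we assume (H1) and (H2).

\subsection{Reductions of adapted matrices}\label{closure}
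For $Z_0,\dots,Z_s\in\GL_d(\cO)$, consider the module of row vectors
\[
L=\{b\in\cO\ps u^d:\ bZ_j^{-1}\Lambda_j^{-1}\text{ is integral for all }j\}.
\]
The quotient $\cO\ps u^d/L$ is free over $\cO$ of rank $\sum|\mu_j|$, so $L$ is free over $\cO\ps u$. Comparing determinants, we see that the adapted matrices are exactly the matrices whose rows form a basis of such an $L$.

The lattice $L$ depends only on the $e$ flags of $E^d$ defined by the $Z_j$. Following Bartlett, take the closure of this product of flag varieties in the Grassmannian over $\cO$ of quotients of $(\cO[u]/\cE P)^d$. Let $M_\mu$ be the set of its $\F$-points. It is a closed subset of the affine Grassmannian of lattices in $\F(\!(u)\!)^d$, stable under $\GL_d(\F)$. By flatness, each of its points lifts to the integers of a finite extension of $E$. Thus \emph{a matrix over $k_E\ps u$ is the reduction of an adapted matrix if and only if its row lattice lies in $M_\mu$.} We often identify a matrix with its row lattice.

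These definitions make sense for any strictly increasing vectors $\mu_j$ with nonnegative entries. For $\nu$ weakly increasing, let $V(\nu)$ be the irreducible representation of $\GL_d(\mathbb C)$ with extremal weight $\nu$. We quote the following consequence of the cycle identity in \cite[Thm.~1.1]{Bar23} (see also \cite[Thm.~1.3]{PY}). It is not needed when $\mu$ is of Serre type.

\begin{prop}[Bartlett]\label{bartlett}
Suppose that $\sum_jh_j\le p+e-1$ and that $V(\nu)$ occurs in $\bigotimes_jV(\mu_j-\eta)$. Then $M_{(\nu+\eta,\eta,\dots,\eta)}\subset M_\mu$.
\end{prop}

For $\lambda\in\Z^d$, consider the condition
\begin{equation}\tag{$\nabla_\lambda$}
u^s(uX'+X\lambda)X^{-1}\in\Mat_d(\F\ps u).
\end{equation}
It says that $u^eF'F^{-1}$ is integral for $F=Xu^\lambda$. It is a closed condition on the row lattice of $X$. Let $\cY(\lambda)$ be the projective variety of lattices $X$ which satisfy $\el(X)\preceq\zeta$ and $(\nabla_\lambda)$.

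\begin{lemma}\label{necessary}
The reduction of an adapted matrix has the form $Xu^{\mu_0}Z$, with $X\in\cY(\mu_0)$ and $Z\in\GL_d(k_E)$.
\end{lemma}

\begin{proof}
Write $A=X_0\Lambda_0Z_0$. For $j\ge1$, the matrix $X_0$ has elementary divisors $\Lambda_j$ at $z_j$. So its $t\times t$ minors are divisible by $\prod_{j\ge1}(u-z_j)^{\mu_{j,1}+\dots+\mu_{j,t}}$, with unit quotient for $t=d$. Hence $\el(\overline X_0)\preceq\zeta$. Reducing the integral matrix $\cE A'A^{-1}$ gives $(\nabla_{\mu_0})$.
\end{proof}

The rest of this section proves the converse.

\subsection{Cells}\label{cells}
The computation in this subsection is of the kind used to pave affine Springer fibres in \cite{GKM} and \cite[\S4]{LLHLM}.

For $\xi\in\Z^d$, let $\cN_\xi$ be the affine space of matrices $n$ with $n_{xx}=1$ and with $n_{xy}$ a polynomial of degree less than $\xi_y-\xi_x$ for $x\neq y$. In particular $n_{xy}=0$ if $x\ne y$ and $\xi_y\le\xi_x$.

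\begin{lemma}\label{chart}
The map sending $n\in\cN_\xi(\F)$ to the row lattice of $u^\xi n$ is injective. Every lattice $X$ is in its image for some permutation $\xi$ of $\el(X)$.
\end{lemma}

\begin{proof}
If $n$ and $\tilde n$ give the same lattice, then $u^{\xi_y-\xi_x}$ divides $(\tilde nn^{-1})_{xy}$. Induction on $\xi_y-\xi_x$ gives $n=\tilde n$.

Now represent $X$ by $u^{\el(X)}g$ with $g\in\GL_d(\F\ps u)$. After permuting the columns, we have $g=bn$ with $b$ lower triangular and $n$ upper unipotent. The factor $b$ does not change the row lattice, because $\el(X)$ is increasing. Row operations then give the degree bounds on $n$.
\end{proof}

Put $\Theta=(un'+n\lambda)n^{-1}$. Then $\Theta_{xx}=\lambda_x$, and for $x\neq y$ we have
\begin{equation}\label{theta}
\Theta_{xy}=un_{xy}'+(\lambda_y-\lambda_x)n_{xy}-\sum_{t:\ \xi_x<\xi_t<\xi_y}\Theta_{xt}n_{ty}.
\end{equation}
For $X=u^\xi n$ we have $(uX'+X\lambda)X^{-1}=\xi+u^\xi\Theta u^{-\xi}$. So $(\nabla_\lambda)$ is equivalent to
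\begin{equation}\label{eqs}
u^{\xi_y-\xi_x-s}\mid\Theta_{xy}\qquad\text{whenever }\xi_y-\xi_x>s.
\end{equation}
Let $C_\xi(\lambda)\subset\cN_\xi(\F)$ be the closed subset defined by \eqref{eqs}. It contains the identity matrix. Put
\[
\delta(\xi)=\sum_{x<y}\min(s,|\xi_x-\xi_y|).
\]
We call $(\lambda,\xi)$ \emph{nonresonant} if
\[
a+\lambda_y-\lambda_x\not\equiv0\pmod p\qquad\text{whenever }0\le a<\xi_y-\xi_x-s.
\]

\begin{lemma}\label{dim}\hfill
\begin{enumerate}
\item Every irreducible component of $C_\xi(\lambda)$ has dimension at least $\delta(\xi)$.
\item If $(\lambda,\xi)$ is nonresonant, then $C_\xi(\lambda)$ is an affine space of dimension $\delta(\xi)$.
\item If $\lambda$ is a permutation of $\mu_0$ and $\xi\preceq\zeta$, then $(\lambda,\xi)$ is nonresonant.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of equations in \eqref{eqs} is $\dim\cN_\xi-\delta(\xi)$, which gives (1).

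For (2), use \eqref{theta} and induction on $\xi_y-\xi_x$. The equations express the coefficients of $u^a$ in $n_{xy}$, for $a<\xi_y-\xi_x-s$, as polynomials in the earlier entries. The remaining coefficients are free.

For (3), the entries of $\xi$ lie in $[0,m+s]$, so $0\le a\le m-1$. On the other hand, $m\le|\lambda_y-\lambda_x|\le p-m$ by (H1) and (H2).
\end{proof}

\begin{lemma}\label{extremal}
Let $\lambda$ be a permutation of $\mu_0$, and let $\xi=w\zeta$ for a permutation $w$. For $n\in C_\xi(\lambda)$, the matrix $u^\xi nu^\lambda$ lifts to an adapted matrix. If $n$ is upper triangular, the lift can be chosen upper triangular.
\end{lemma}

\begin{proof}
The proof uses only that $(\lambda,\xi)$ is nonresonant. For $\tilde n\in\cN_\xi(\cO)$, put
\[
A=\prod_{j\ge1}(u-z_j)^{w\mu_j}\cdot\tilde n\cdot(u-z_0)^\lambda,\qquad
\tilde\Theta=\bigl((u-z_0)\tilde n'+\tilde n\lambda\bigr)\tilde n^{-1}.
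\]
By Lemma \ref{pole}, $A$ is adapted provided that, for $\xi_x<\xi_y$, the entry $\tilde\Theta_{xy}$ is divisible by
\[
P_{xy}=\prod_{j\ge1}(u-z_j)^{(w\mu_j)_y-(w\mu_j)_x-1}.
\]
This is a monic polynomial which reduces to $u^{\xi_y-\xi_x-s}$. Formula \eqref{theta} holds for $\tilde\Theta$, with $(u-z_0)\tilde n'_{xy}$ as its first term.

We choose $\tilde n_{xy}$ by induction on $\xi_y-\xi_x$. Start with any lift of $n_{xy}$. The remainder of $\tilde\Theta_{xy}$ modulo $P_{xy}$ is then divisible by $\varpi$. Consider the operator
\[
q\longmapsto(u-z_0)q'+(\lambda_y-\lambda_x)q
\]
on polynomials over $\cO$ of degree less than $\deg P_{xy}$. It is triangular, with the units $a+\lambda_y-\lambda_x$ on the diagonal. So a correction of $\tilde n_{xy}$ divisible by $\varpi$ removes the remainder.

Suppose that $n$ is upper triangular and that $x>y$. Each product in the sum in \eqref{theta} has a factor below the diagonal, which vanishes by induction. We may therefore take $\tilde n_{xy}=0$, and then $\tilde\Theta_{xy}=0$.
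\end{proof}

\subsection{Irreducible components}
The next proposition is the heart of the paper. For $\zeta=s\eta$, the variety $\cY(\lambda)$ is a differential analogue of the fundamental domain of an affine Springer fibre considered in \cite{Che}. The passage from $\xi$ to $\xi^+$ below is modelled on chip-firing on a line \cite{ALS}.

\begin{prop}\label{pure}
Let $\lambda$ be a permutation of $\mu_0$. Every irreducible component of $\cY(\lambda)$ is the closure of a set $u^\xi C_\xi(\lambda)$, where $\xi\preceq\zeta$ and $|\xi_x-\xi_y|\ge s$ for all $x\ne y$.
\end{prop}

\begin{proof}
By Lemmas \ref{chart} and \ref{dim}, $\cY(\lambda)$ is the finite union of the irreducible sets $u^\xi C_\xi(\lambda)$ with $\xi\preceq\zeta$, and these have dimension $\delta(\xi)$. Suppose that two entries of $\xi$ differ by less than $s$. It suffices to find an irreducible subset of $\cY(\lambda)$ of larger dimension which contains $u^\xi C_\xi(\lambda)$.

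Permuting the coordinates, and $\lambda$ with them, we may assume that $\xi$ is increasing. Choose $k$ with $\xi_{k+1}-\xi_k<s$.

\textbf{Step 1: a larger family.} Let $\epsilon=(1,\dots,1,0,\dots,0)$, with $k$ ones. For $n\in C_{\xi-\epsilon}(\lambda+\epsilon)$, put
\[
X(n)=u^{\xi-\epsilon}nu^\epsilon .
\]
Since $X(n)u^\lambda=u^{\xi-\epsilon}nu^{\lambda+\epsilon}$, the matrix $X(n)$ satisfies $(\nabla_\lambda)$. Distinct $n$ give distinct lattices. For $n_0\in C_\xi(\lambda)$ we have $u^\xi n_0=X(u^\epsilon n_0u^{-\epsilon})$, so the family contains $u^\xi C_\xi(\lambda)$.

By Lemma \ref{dim}(1), all components of the family have dimension at least $\delta(\xi-\epsilon)$. This exceeds $\delta(\xi)$ by the choice of $k$. It remains to prove that $\el(X(n))\preceq\zeta$.

\textbf{Step 2: reduction to one block.} Let $(l,r]$ be the largest interval of indices which contains $k$ and $k+1$ and in which consecutive entries of $\xi$ differ by at most $s$. We claim that $n(0)$ is block diagonal for the blocks $(0,l]$, $(l,r]$ and $(r,d]$.

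There is nothing to prove if $(l,r]=(0,d]$. Otherwise $d\ge3$, so $m\ge s\ge1$. If $m=1$, then $\zeta=(0,1,2)$ and $\xi=(1,1,1)$, and there is only one block. Thus $m\ge2$. The differences of the entries of $\lambda+\epsilon$ have absolute value in $[m-1,p-m+1]$, so these entries are distinct modulo $p$.

If $x<y$ lie in different blocks, then $(\xi-\epsilon)_y-(\xi-\epsilon)_x>s$. By \eqref{eqs}, the upper triangular matrix $\Theta(0)=n(0)(\lambda+\epsilon)n(0)^{-1}$ is therefore block diagonal. Its eigenvalues are distinct, and the columns of $n(0)$ are eigenvectors. So each column is supported in one block, which proves the claim.

Write $n=n_1n_2$, where $n_1$ is the middle diagonal block of $n$, extended by the identity. By the claim, the entries $(x,y)$ of $n_2$ with $x\le k<y$ are divisible by $u$. Hence $u^{-\epsilon}n_2u^\epsilon\in\GL_d(\F\ps u)$. So $X(n)$ has the same elementary divisors as $u^{\xi-\epsilon}n_1u^\epsilon$. The latter matrix is block diagonal, and it agrees with $u^\xi$ in the two outer blocks.

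\textbf{Step 3: the middle block.} Let $l\le t\le r$, and consider a minor of size $t-l$ of the middle block. Its valuation is at least the sum of the $t-l$ smallest entries of $\xi-\epsilon$ in the block, plus the same sum for $\epsilon$. This equals $\sum_{l<x\le t}\xi_x-\tau(t)$, where
\begin{align*}
\tau(t)&=\min(t-l,\,k-l)-\max(0,\,t-l-r+k)\\
&=\min(t-l,\;k-l,\;r-k,\;r-t).
\end{align*}
Let $c=\min(k-l,r-k)$. Form $\xi^+$ from $\xi$ by subtracting $1$ from the first $c$ entries of the block and adding $1$ to the last $c$. The vector $\xi^+$ is still increasing, because neighbouring blocks are separated by gaps greater than $s$. The bound on the minors shows that $\el(X(n))\preceq\xi^+$.

\textbf{Step 4: $\xi^+\preceq\zeta$.} Put $\sigma(t)=\sum_{x\le t}(\xi_x-\zeta_x)$, so that $\sigma(t)\ge0$ for all $t$. We must show that $\sigma(t)\ge\tau(t)$ for $l\le t\le r$.

Consecutive entries of $\zeta$ differ by at least $s$. Hence the integers $\xi_x-\zeta_x$ are nonincreasing on $(l,r]$, and they drop strictly from $k$ to $k+1$. So either they are all $\ge1$ on $(l,k]$, or they are all $\le-1$ on $(k,r]$. The two cases are exchanged by reflecting the interval, and we treat the first.
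\begin{itemize}
\item If $t\le k$, then $\sigma(t)\ge\sigma(l)+t-l\ge t-l$.
\item If $t>k$ and $\xi_t\ge\zeta_t$, then $\sigma(t)\ge\sigma(k)\ge k-l$.
\item If $t>k$ and $\xi_t<\zeta_t$, then $\sigma(t)\ge\sigma(r)+r-t\ge r-t$.
\end{itemize}
In each case $\sigma(t)\ge\tau(t)$.
\end{proof}

\begin{thm}\label{model}
The set $M_\mu$ consists of the lattices $Xu^{\mu_0}Z$ with $X\in\cY(\mu_0)$ and $Z\in\GL_d(\F)$.
\end{thm}

\begin{proof}
One inclusion is Lemma \ref{necessary}. For the other, put $\lambda=\mu_0$. The set $M_\mu$ is closed and stable under $\GL_d(\F)$. So it suffices to show that it contains $u^\xi C_\xi(\lambda)u^\lambda$ for each $\xi$ as in Proposition \ref{pure}.

Such a $\xi$ has the form $w(s\eta+\beta)$, with $w$ a permutation, $\beta$ weakly increasing and $\beta\preceq\zeta-s\eta$. If $\beta=\zeta-s\eta$, we conclude by Lemma \ref{extremal}. This is the only case when $\mu$ is of Serre type.

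Otherwise, put $\lambda^+=\lambda+w\beta$ and $m^+=s(d-2)$. The entries of $\beta$ lie in $[0,m-m^+]$, so
\[
m^+\le\lambda^+_y-\lambda^+_x\le p-m^+\qquad(x<y).
\]
Hence $(\lambda^+,ws\eta)$ is nonresonant. Moreover, $\lambda^+$ is strictly increasing. This is clear if $m^+>0$, and if $d=2$ it holds because $\beta_2-\beta_1\le m-2$.

The map $n\mapsto u^{-w\beta}nu^{w\beta}$ is a closed embedding of $C_{ws\eta}(\lambda^+)$ in $C_\xi(\lambda)$. Both are affine spaces of dimension $s\binom d2$, so it is onto. The proof of Lemma \ref{extremal}, applied to the type $(\lambda^+,\eta,\dots,\eta)$, now gives
\[
u^\xi C_\xi(\lambda)u^\lambda=u^{ws\eta}C_{ws\eta}(\lambda^+)u^{\lambda^+}\subset M_{(\lambda^+,\eta,\dots,\eta)}.
\]

The weights of $U=\bigotimes_{j\ge1}V(\mu_j-\eta)$ are the vectors $\gamma\preceq\zeta-s\eta$. By (H2), each $\lambda+\gamma$ is weakly increasing. So the Brauer--Klimyk formula for $V(\lambda-\eta)\otimes U$ has no negative terms, and $V(\lambda^+-\eta)$ occurs in this product. We conclude by Proposition \ref{bartlett}.
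\end{proof}

\section{Crystalline liftings and Serre weights}\label{s4}

\subsection{The lifting theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). By Proposition \ref{adapted}(1) and Lemma \ref{necessary}, we have $\overline F_i=X_iu^{\mu_{i0}}Z_i$, with $X_i\in\cY(\mu_{i0})$ and $Z_i$ constant. Replacing each $\be_{i-1}$ by $\be_{i-1}Z_i^{-1}$ gives the matrices $Z_{i+1}X_iu^{\mu_{i0}}$. This proves (b).

Assume (b). By Theorem \ref{model}, each $X_iu^{\mu_{i0}}$ lifts to a $\mu_i$-adapted matrix. Proposition \ref{adapted}(2) then gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{triangular}]
Note that (A1) and (A2) imply (H1) and (H2).

(1) Let $\Mbar$ be the reduction of the Kisin module of a lift. Intersecting $\Mbar$ with the flag of $\Mbar[1/u]$ given by $\rhobar$, we find bases in which the $\overline F_i$ are upper triangular. By (A2), $u^{p-2}\overline F_i^{-1}$ is integral. So the valuations of the diagonal entries lie in $[0,p-2]$, and they are the exponents $\nu_i$.

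Drop $i$. By Proposition \ref{adapted}(1) and Lemma \ref{necessary}, $\overline F=X_0u^{\mu_0}Z$. Write $Z=b^-wb$, with $b^-$ lower triangular, $w$ a permutation matrix and $b$ upper triangular. The matrix $u^{\mu_0}b^-u^{-\mu_0}$ lies in $\GL_d(k_E\ps u)$. Hence
\[
\overline F=Xu^\lambda b,
\]
with $\lambda$ a permutation of $\mu_0$ and $X\in\cY(\lambda)$. The matrix $X$ is upper triangular, with diagonal valuations $\xi=\nu-\lambda$. Its principal minors give $\xi\preceq\el(X)\preceq\zeta$. The decomposition $\nu=\lambda+\xi$ is unique, because (A1) forces $\lambda_x$ to be the largest principal weight not exceeding $\nu_x$.

Conversely, let $(\lambda_i,\xi_i)_i$ be given. The Kisin module with matrices $u^{\lambda_i+\xi_i}$ satisfies condition (b) of Theorem \ref{main} after the bases are reordered. So it comes from a crystalline lattice of type $\mu$. Semisimple mod $p$ representations of $G_K$ are tame, and $G_\infty$ surjects onto the tame quotient. Hence the reduction of this lattice is upper triangular, with exponents $\lambda_i+\xi_i$.

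(2) Keep the notation above. Now $\el(X)=\zeta$. By row operations, $X=UH$, where $U\in\GL_d(k_E\ps u)$ and $H$ are upper triangular, $H_{xx}=u^{\xi_x}$, and $\deg H_{xy}<\xi_y$ for $x\neq y$.

Let $D$ be the quotient of $k_E\ps u^d$ by the row lattice, and let $\varepsilon_y$ be the standard vectors. The $u^a\varepsilon_y$ with $a<\xi_y$ form a basis of $D$. Since $\xi$ is a permutation of $\el(X)$, the space $u^tD$ has dimension $\sum_y\max(0,\xi_y-t)$. It is therefore spanned by the basis vectors with $a\ge t$. The relation
\[
u^{\xi_x}\varepsilon_x=-\sum_{y\ne x}H_{xy}\varepsilon_y
\]
now shows that $u^{\xi_x}$ divides $H_{xy}$. Thus $H=u^\xi n$, with $n\in C_\xi(\lambda)$ upper triangular.

Apply Lemma \ref{extremal}, and lift $U$ and $b$ to upper triangular matrices. This gives an upper triangular adapted lift of each $\overline F_i$. Proposition \ref{adapted}(2) produces an upper triangular crystalline lattice of type $\mu$ whose Kisin module reduces to $\Mbar$. By (F3) and Lemma \ref{rigid}, its reduction is $\rhobar$.

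(3) The diagonal characters of an upper triangular lift are crystalline, and their weights at $\kappa_{ij}$ form a permutation of $\mu_{ij}$. By (A2), $\nu_i$ is then the sum of a permutation of $\mu_{i0}$ and a permutation of $\mu_{i1}=\zeta_i$. We conclude by the uniqueness in (1).
\end{proof}

\subsection{Counterexamples}

\begin{example}\label{ex}
The failure of \cite[Thm.~1.1.5]{Gao} can be checked without Section \ref{s3}. Let $e=2$ and $p\nmid a$. Put $y=u-z_1$ and $c=(z_0-z_1)/a$, and consider
\[
A=\begin{pmatrix}y-c&c\\-c&y+c\end{pmatrix}\begin{pmatrix}1&0\\0&(u-z_0)^a\end{pmatrix}.
\]
Its determinant is $y^2(u-z_0)^a$. We have $\bigl((u-z_0)/(z_1-z_0)\bigr)^a\equiv1-y/c$ modulo $y^2$. So $A$ kills the constant column vector $(1,(z_1-z_0)^{-a})$ modulo $y^2$. Hence $A$ is adapted for the weights $(0,a)$ and $(0,2)$, and $\overline A=u^{(1,a+1)}$.

Take $a=3$ and $p\ge11$, and add the diagonal entry $(u-z_0)^6(u-z_1)$. Do this for every $i$. Proposition \ref{adapted}(2) gives a crystalline lattice with weights $(0,3,6)$ and $(0,1,2)$ whose reduction has exponents $(1,4,7)$. This vector is not the sum of a permutation of $(0,3,6)$ and a permutation of $(0,1,2)$.
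\end{example}

\begin{proof}[Proof of Theorem \ref{noserial}]
Fix $i$ and $j\ge1$ with $h_{ij}\ge2$, and drop $i$. For a Frobenius matrix $F$, let $L_q$ be the module of rows $b\in\cO\ps u^d$ such that $bF^{-1}$ has no pole at $z_0,\dots,z_q$. Up to isomorphism, $L_{j-1}/L_j$ is unchanged when $F$ is multiplied on either side by an element of $\GL_d(\cO\ps u)$.

If \eqref{serial} holds, then $L_q$ is the row lattice of $\Lambda_qZ_q\cdots\Lambda_0Y$. So $L_{j-1}/L_j$ is the cokernel of $\Lambda_j$, and it is generated by $d-1$ elements. By Proposition \ref{adapted}(2), it suffices to find an adapted matrix for which $d$ generators are needed. We take the direct sum of a $2\times2$ block, with weights $(0,h_q)$, and the entries $\prod_q(u-z_q)^{\mu_{q,x}}$ for $1<x<d$. Each of these entries contributes one generator. So we need a block for which $L_{j-1}/L_j$ is not cyclic.

By \S\ref{closure}, a block is specified by nonzero linear forms $\psi_q$ on $E^2$. Its rows span the lattice on which $\psi_q$ vanishes to order $h_q$ at $z_q$ for all $q$. For $q<j$, take $\psi_q$ to be a coordinate function. Then $L_{j-1}=G_1\cO\ps u\oplus G_2\cO\ps u$, with $G_1G_2=\prod_{q<j}(u-z_q)^{h_q}$. Take
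\[
\psi_j(b)=b_1/G_1(z_j)+b_2/G_2(z_j),
\]
and choose the later forms arbitrarily. Then $L_{j-1}/L_j$ is the $\cO\ps u$-submodule of $E[u]/(u-z_j)^{h_j}$ generated by $G_1/G_1(z_j)$ and $G_2/G_2(z_j)$.

If this module is cyclic, then one generator is an integral multiple of the other. As $h_j\ge2$, the logarithmic derivative of $G_2/G_1$ at $z_j$ then lies in $\cO$. Switching $\psi_0$ to the other coordinate changes this number by $\pm2h_0/(z_j-z_0)$. That is not in $\cO$, since $p>2$ and $1\le h_0\le p-1$. So one of the two choices gives a module which is not cyclic.
\end{proof}

\begin{rem}\label{sharp}
The numerical hypotheses of Theorem \ref{main} are sharp in the following sense.

(1) Let $e=d=2$, $\mu_{i0}=(0,a)$ and $\mu_{i1}=(0,a+2)$, with $2a+1<p$. Then (H1) holds and (H2) fails by one. The scalar matrices $u^{a+1}$ satisfy (b). They do not satisfy (a), because for adapted $A$ a column of $AZ_1^{-1}$ is divisible by $(u-z_1)^{a+2}$.

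(2) Let $K=\Qp$ and $\mu=(0,p+1)$. There are crystalline representations of this type with absolutely irreducible reduction \cite[Thm.~3.2.1]{Ber}. On the other hand, every module in (b) is reducible over $\F$. Indeed, if $X_{11}$ is a unit, it has an \'etale line. Otherwise, dividing the second basis vector by $u$ turns the Frobenius matrix into $u$ times an invertible matrix.

(3) Let $K=\Qp$ and $\mu=(0,a,p)$ with $2\le a\le p-2$, so that only the strictness in (H1) fails. Let $Z$ be a unipotent Jordan block. The module with matrix $u^\mu Z$ satisfies (b). Its two consecutive extensions are nonsplit, since $\varphi(y)-u^by=1$ has no solution in $\F(\!(u)\!)$ for $1\le b\le p-2$. An extension of its representation to $G_{\Qp}$ would give nonzero classes in the lines $H^1(G_{\Qp},\omega_0^a)$ and $H^1(G_{\Qp},\omega_0^{p-a})$ with zero cup product. This contradicts Tate duality.
\end{rem}

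\subsection{Consequences for Serre weights}
If $\rhobar|_{G_\infty}=T(\Mbar)$, then $\rhobar$ defines a semilinear action of $G_K$ on $R[1/u]\otimes\Mbar$.

\begin{cor}\label{galois}
Assume \textup{(H1)} and \textup{(H2)}. A representation $\rhobar:G_K\to\GL_d(k_E)$ has a crystalline lift of type $\mu$ if and only if $\rhobar|_{G_\infty}=T(\Mbar)$ for a Kisin module $\Mbar$ such that
\begin{enumerate}
\item $\Mbar$ satisfies condition \textup{(b)} of Theorem \ref{main}, and
\item $(g-1)\Mbar\subset\overline{\mathfrak a}\,R\otimes\Mbar$ for all $g\in G_K$.
\end{enumerate}
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{main} and (F3). Conversely, Theorem \ref{main} gives a crystalline lattice whose Kisin module reduces to $\Mbar$. By Lemma \ref{rigid}, its reduction is $\rhobar$.
\end{proof}

Let $a=(a_{i,1}\ge\dots\ge a_{i,d})_i$ be a Serre weight. After a twist, its Hodge type is of Serre type, with $\mu_{i0,x}=a_{i,d+1-x}-a_{i,d}+x-1$. So Corollary \ref{galois} decides whether $a$ is a crystalline weight of an arbitrary $\rhobar$, provided that
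\[
a_{i,x}-a_{i,x+1}\ge(e-1)(d-2)-1,\qquad a_{i,1}-a_{i,d}\le p-1-e(d-2),
\]
with the second inequality strict for some $i$.

The global result \cite[Thm.~4.2.3]{Gao} is deduced there from the existence of upper triangular lifts. By Theorem \ref{triangular}, this input is available at a place with $e=2$ exactly when every $\xi_i$ is a permutation of $\eta$. We neither prove nor disprove the global statement in the other cases.

\begin{thebibliography}{LLHLM}

\bibitem[ALS+]{ALS}
R.~Anderson, L.~Lov\'asz, P.~Shor, J.~Spencer, \'E.~Tardos and S.~Winograd, \emph{Disks, balls, and walls: analysis of a combinatorial game}, Amer. Math. Monthly \textbf{96} (1989), 481--493.

\bibitem[Bar21]{Bar21}
R.~Bartlett, \emph{Degenerating products of flag varieties and applications to the Breuil--M\'ezard conjecture}, arXiv:2108.04094.

\bibitem[Bar23]{Bar23}
R.~Bartlett, \emph{Cycles relations in the affine grassmannian and applications to Breuil--M\'ezard for $G$-crystalline representations}, arXiv:2305.06455.

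\bibitem[BLL]{BLL}
R.~Bartlett, B.~V.~Le Hung and B.~Levin, \emph{Resolutions of spaces of crystalline representations and modularity}, with an appendix by A.~Dotto, arXiv:2604.17466.

\bibitem[Ber]{Ber}
L.~Berger, \emph{Repr\'esentations modulaires de $\GL_2(\Qp)$ et repr\'esentations galoisiennes de dimension $2$}, Ast\'erisque \textbf{330} (2010), 263--279.

\bibitem[Che]{Che}
Z.~Chen, \emph{On the fundamental domain of affine Springer fibers}, Math. Z. \textbf{286} (2017).

\bibitem[Gao]{Gao}
H.~Gao, \emph{Adapted bases of Kisin modules and Serre weights}, arXiv:1505.02664. Numbering refers to the arXiv text.

\bibitem[GLS14]{GLS14}
T.~Gee, T.~Liu and D.~Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc. \textbf{27} (2014), 389--435.

\bibitem[GLS15]{GLS15}
T.~Gee, T.~Liu and D.~Savitt, \emph{The weight part of Serre's conjecture for $\GL(2)$}, Forum Math. Pi \textbf{3} (2015), e2.

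\bibitem[GKM]{GKM}
M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Purity of equivalued affine Springer fibers}, Represent. Theory \textbf{10} (2006), 130--146.

\bibitem[Kis]{Kis}
M.~Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic Geometry and Number Theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006, 459--496.

\bibitem[LLHLM]{LLHLM}
D.~Le, B.~V.~Le Hung, B.~Levin and S.~Morra, \emph{Local models for Galois deformation rings and applications}, Invent. Math. \textbf{231} (2023), 1277--1488.

\bibitem[PY]{PY}
D.~Pham and S.~Yin, \emph{On some new cases of the Breuil--M\'ezard conjecture for $\check G$-crystalline representations}, arXiv:2612.15926.

\end{thebibliography}

\end{document}
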